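\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\KL}{KL}

\title{Length-Constrained Expander Decompositions\\ Without the Spiral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A length-constrained expander decomposition lengthens the edges of a graph, at small total cost, until demands between nearby vertices can be routed along short paths with low congestion. The main theorem of Haeupler, Hershkowitz and Tan (FOCS 2024) computes one with cut slack $n^\eps$ and length slack $\exp(\poly(1/\eps))$ in close-to-linear work. Its proof uses a mutual recursion between decompositions, sparse cuts and cut strategies.

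We give a short, non-recursive proof of the full theorem. Its only black box is an approximate single-commodity length-constrained flow algorithm. The proof rests on (1) an elementary bound on the demand that a sequence of cuts can separate and (2) a cut-matching game that routes arbitrary prescribed pairs, and whose cut player only thresholds heavy-tailed random projections.
\end{abstract}

\section{Introduction}

Expander decompositions let an algorithm treat an arbitrary graph as if it had no bottlenecks. After a few edges are removed, every reasonable demand inside a component can be routed with low congestion. The routes, however, may be much longer than the distances between their endpoints.

\subsection{Length-Constrained Expanders and Expander Decompositions}

Haeupler, R\"acke and Ghaffari \cite{HRG22} defined a decomposition that controls length as well. Informally, a node-weighting $A$ is $(h,s)$-length $\phi$-expanding if every demand between vertices at distance at most $h$, in which each $v$ sends and receives at most $A(v)$, can be routed with length $hs$ and congestion about $1/\phi$. A decomposition is a set of length increases of size $\kappa\phi|A|$ that makes this true. The factors $s$ and $\kappa$ are its \emph{length slack} and \emph{cut slack}.

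Haeupler, Hershkowitz and Tan \cite{HHT24} gave a fast algorithm with constant length slack and cut slack $n^\eps$. Bodwin and the same authors \cite{BHHT26} later simplified one ingredient, the bound on a union of sparse cuts, and obtained a simple proof that the decompositions \emph{exist}. As far as we know, the simplest proof of the algorithmic theorem to date is that of \cite{HHT24} with this ingredient replaced.

\subsection{Our Contributions}

We reprove the main theorem of \cite{HHT24}. The algorithm runs the following loop for $O(1/\eps)$ epochs, lowering the threshold for ``large'' in each.
\begin{quote}\centering\itshape
Try to route a de Bruijn graph in every cluster of a neighborhood cover.\\
If a large part is left over, apply the cut that blocks it and try again.
\end{quote}
Sections \ref{sec:notation} and \ref{sec:prelim} give the definitions; $N=\poly(n)$ bounds the numbers in the input.

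\begin{restatable}{theorem}{mainThm}\label{thm:main}
Given a graph $G$ with edge lengths and capacities, $\eps\in(\log^{-1/6}N,1)$, a node-weighting $A$, $h\ge1$ and $\phi>0$, one can compute with high probability a witnessed $(\le h,s)$-length $\phi$-expander decomposition for $A$ in $G$ with cut and length slack
\[
\kappa=n^\eps,\qquad s=\exp(O(1/\eps^5)),
\]
in work $m\cdot n^{O(\eps)}\poly(h)$ and depth $n^{O(\eps)}\poly(h)$.
\end{restatable}

\noindent The algorithm of \cite{HHT24} is also randomized, through its neighborhood covers. Ours additionally uses randomness in the cut player. The proof differs from theirs in three ways.
\begin{enumerate}
\item \textbf{No Recursion:} Every flow is computed in $G$ itself. We need neither the recursive ``spiral'' of \cite{HHT24}, nor the sparse flows and cluster gluing that support it, nor the cut strategy of \cite{HHG25}.
\item \textbf{One Structural Lemma:} Lemma \ref{lem:sequence} and Markov's inequality replace expander pruning, arboricity bounds, and the comparison of several distances to expansion.
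\item \textbf{Directly Bounded Length Slack:} Following the method of \cite{HHT24}, the paper \cite{HJLSW25} obtains a length slack doubly exponential in $1/\eps$ for vertex capacities. Its footnote 7 says that the gap to the singly exponential bound stated in \cite{HHT24} is not caused by the vertex setting. Each of our epochs multiplies the length slack by one fixed factor, which gives the singly exponential bound.
\end{enumerate}
The outline raises two questions.
\begin{quote}\centering
\textbf{Challenge 1:} \emph{Why does the loop stop quickly?}\\[2pt]
\textbf{Challenge 2:} \emph{How do we route or cut so many pairs with few flow computations?}
\end{quote}

\subsubsection{Overcoming Challenge 1: Cut Sequences Separate Little Demand}

\paragraph{The Previous Approach.} The epochs come from \cite{HHT24}. There, progress is measured by the largest remaining sparse cut, and the witness demands of successive cuts must be merged into one.

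\paragraph{Result.} We track the weight of the vertices that must be discarded so that a cheap cut does not greatly stretch any short distance between the others. Each epoch divides this weight by $N^\eps$ (Lemma \ref{lem:epoch}).

\paragraph{Techniques.} Two retained vertices are never separated. A discarded vertex is separated from retained vertices by at most one cut per distance scale. Separations between discarded vertices are paid for by a potential, a simple form of the exponential weighting of \cite{HRG22}.

\subsubsection{Overcoming Challenge 2: Cutmatches for Arbitrary Pairs}

\paragraph{The Previous Approach.} A single-commodity flow matches sources to sinks, but does not let us choose who is matched to whom. In \cite{HHT24} such flows build a router inside each of many well-separated clusters. The cut player of \cite{HHG25} needs an expander decomposition to choose its moves, and this forces the recursion.

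\paragraph{Result.} We route the prescribed pairs directly, with no separation assumption. Below, $H(F)$ is the graph with one edge per flow path of $F$. The parameters $k\approx N^\theta$ and $\Gamma=2^{O(1/\theta)}$ are fixed in Section \ref{sec:notation}.

\begin{restatable}{theorem}{cutmatchThm}\label{thm:cutmatch}
Let $D$ be a demand in $G$ with $|D|\le N$ whose non-zero values are at least $1/k$. Let $R\le N^{O(1)}$ be a positive integer and let $\lambda=N^{\pm O(1)}$ be a price. With high probability one can compute a split $D=D'+D''$, a flow $F$ and a length increase $\Delta$ such that:
\begin{enumerate}
\item \textbf{Match:} $F$ has length at most $R$ and congestion at most $k^{15}R/\lambda$, its paths join endpoints of $D$, and $D'$ is routable in $H(F)$ with $\Gamma$ steps and congestion $1$.
\item \textbf{Cut:} $\cost(\Delta)\le\lambda|D''|$, and the pairs at distance more than $R$ in $G+\Delta$ carry at least $k^{-8}|D''|$ of $D''$.
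\end{enumerate}
The work is $(m+|\supp D|)(kR)^{O(1)}$ and the depth is $(kR)^{O(1)}$.
\end{restatable}

\paragraph{Techniques.} We maintain a short random walk along the flow paths found so far. Each pair is hashed to a list of commodities according to the distribution of the walk from its \emph{sink}. A single-commodity flow then sends its source to some sink that shares a commodity. Sinks with nearly disjoint distributions share few commodities. So either the source often reaches sinks whose walks meet the walk of its own sink, and the pair is routed, or it reaches many dissimilar sinks, and the walk gains $\Omega(\log k)$ bits of entropy. The second outcome can occur only $O(1/\theta)$ times.

\section{Additional Related Work}

\paragraph{Cut-Matching Games.} The game and its use of random projections are due to \cite{KRV09}. The entropy potential comes from \cite{KKOV07}, and \cite{HHG25} showed how many matchings per round make it yield a constant number of steps. Completing partial matchings with fake edges is standard; see \cite{CGLNPS20}. Fast multi-commodity flow algorithms were derived \emph{from} length-constrained expander decompositions in \cite{HHLRS24}. We proceed in the opposite direction.

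\paragraph{Sketching and Robustness.} Our hash functions adapt min-wise hashing \cite{Bro97}, stable sketches \cite{Ind06} and precision sampling \cite{AKO11}. Bounding their failures by a likelihood ratio is modeled on the Poisson matching lemma \cite{LA21}. Our notion of stability is a metric version of the robustness studied in \cite{HHT24}, and it resembles the guarantee of reliable spanners \cite{BHO20}.

\section{Notation and Conventions}\label{sec:notation}

\paragraph{Graphs.} The graph $G=(V,E)$ is undirected, with $n$ vertices, $m=\Omega(n)$ edges, integer lengths $\ell_e\ge1$ and integer capacities $U_e\ge0$. Balls and diameters refer to the distance $d_G$. A \emph{length increase} is a vector $\Delta\in\mathbb Z_{\ge0}^E$. Its cost is $\cost(\Delta)=\sum_eU_e\Delta_e$, and $G+\Delta$ has lengths $\ell+\Delta$.

\paragraph{Demands and Flows.} A node-weighting $A$ gives each vertex a non-negative weight. We write $A(S)$ for the weight of $S$, $|A|$ for $A(V)$, and $A_S$ for the restriction to $S$. A demand $D$ gives each ordered pair a non-negative value, with total $|D|$. It is \emph{$A$-respecting} if each $v$ sends at most $A(v)$ and receives at most $A(v)$. It is \emph{$h$-length} if its pairs are at distance at most $h$.

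A flow is a weighted list of paths. We also allow walks, since shortcutting only helps. The \emph{length} and number of \emph{steps} of a flow are the largest length and number of edges of a path. Its \emph{congestion} is the largest ratio of load to capacity. The multigraph $H(F)$ has, for each path of $F$, an edge between its ends whose capacity is the weight of that path.

\paragraph{Polynomial Size Objects.} As in \cite{HHT24}, inputs are polynomially bounded. A number $2\le N\le n^{c_{\max}}$ bounds $n$, $h$, $|A|$ and the input lengths and capacities. We take $h$ and $A\ne0$ integral and $\phi=N^{\pm O(1)}$.\footnote{For fractional $A$, scale $A$ up and $\phi$ down and round $A$ up. This loses a factor $2$ in cut size, which doubling $s$ in Section \ref{sec:final} recovers. For larger $\phi$ we may cut every edge. For smaller $\phi$, run the algorithm with a value $N^{-O(1)}$ for which its total cost is below $1$, and hence $0$.} Logarithms are binary and arithmetic has unit cost. ``With high probability'' means with probability $1-N^{-c}$ for any desired constant $c$. We make polynomially many randomized calls, each with fresh randomness, and assume that all succeed.

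\paragraph{Parameters.} For a large constant $C_0\ge120c_{\max}$, set
\[
\theta=1/\lceil C_0/\eps^2\rceil,\qquad \Gamma=2^{10^6/\theta},\qquad k=\lceil N^\theta\rceil\cdot2^{1/\theta^2}.
\]
We have $\log^pN\le(2p/\theta)^pN^\theta$ for every $p\ge1$. So, for $C_0$ large enough,
\begin{equation}\label{eq:k}
\text{$k$ exceeds each of the finitely many polynomials in $\log N$ and $2^{1/\theta}$ used below.}
\end{equation}
All length bounds we use are at most $N2^{O(1/\theta^3)}$, which is $N^{O(1)}$ because $\eps^{-6}\le\log N$. Thus \eqref{eq:k} absorbs constants, $\Gamma$, $\log k$ and the number of powers of two below any length bound.

\section{Preliminaries}\label{sec:prelim}

We recall the definitions from \cite{HRG22,HHT24}, state our one black box, and prove two standard facts in the form we need.

\subsection{Length-Constrained Expander Decompositions and Witnesses}

An \emph{$h$-length moving cut} is a map $C:E\to\{0,1/h,\dots,1\}$. Its size is $|C|=\sum_eU_eC(e)$, and $G-C$ has lengths $\ell+hC$.

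\begin{definition}[Expansion and Decomposition]
$A$ is \emph{$(h,s)$-length $\phi$-expanding} in $G$ if, for every $hs$-length moving cut $C$ and every $A$-respecting $h$-length demand $D$, the pairs at distance more than $hs$ in $G-C$ carry at most $|C|/\phi$ of $D$. It is \emph{$(\le h,s)$-length $\phi$-expanding} if this holds with every $h'\le h$ in place of $h$.

A \emph{$(\le h,s)$-length $\phi$-expander decomposition} with cut slack $\kappa$ is an $hs$-length moving cut $C$ with $|C|\le\kappa\phi|A|$ such that $A$ is $(\le h,s)$-length $\phi$-expanding in $G-C$.
\end{definition}

A \emph{clustering} is a family of disjoint vertex sets, called clusters. A \emph{neighborhood cover} of radius $r$ is a family of clusterings such that every ball of radius $r$ lies in some cluster. A graph is an \emph{$s_0$-step $\kappa_0$-router} for $A_S$ if it routes every $A_S$-respecting demand with $s_0$ steps and congestion $\kappa_0$. An \emph{embedding} of a capacitated graph is a flow that sends the capacity of each edge between its ends, in both directions.

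\begin{definition}[Witness]
A decomposition $C$ is \emph{witnessed} if it comes with the following for each power of two $r\le h$, where $s_0s_1\le s$ and $\kappa_0\kappa_1\le1/\phi$:
\begin{itemize}
\item a neighborhood cover of $G-C$ of radius $r$;
\item for each of its clusters $S$, an $s_0$-step $\kappa_0$-router for $A_S$;
\item an embedding of each such router into $G-C$ of length at most $s_1r$.
\end{itemize}
The embeddings for all $r$ and $S$ together must have congestion at most $\kappa_1$.
\end{definition}

\subsection{Single-Commodity Length-Constrained Flows}

\begin{theorem}[{Main theorem of \cite[Section 3]{HHS23}}]\label{thm:flow}
Consider a digraph with $\mu$ arcs and polynomially bounded integer lengths $\ell_a\ge1$ and capacities $U_a\ge0$. Given source and sink sets, $R\ge1$ and $\eta>0$, one can deterministically compute a capacity-respecting source-to-sink flow $F$ of length at most $R$, and arc weights $w\ge0$, such that every source-to-sink path of length at most $R$ has weight at least $1$ and
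\[
(1-\eta)\textstyle\sum_aU_aw_a\le\val(F).
\]
The depth is $\tilde O(\poly(R,1/\eta))$. The work and the number of flow paths are $\mu\cdot\tilde O(\poly(R,1/\eta))$.
\end{theorem}
\noindent By scaling, rounding down and halving $\eta$, we may also use real capacities of size $N^{\pm O(1)}$. Arcs longer than $R$ can be ignored.

\subsection{Neighborhood Covers}

The next construction combines ball growing \cite{AP90} with Bourgain's sampling \cite{Bou85}.

\begin{lemma}\label{lem:cover}
Given integers $r,g\ge1$, let $\bar d=(10g)^{1/\theta}r$. With high probability one can compute a neighborhood cover of radius $r$ with at most $k^2$ clusterings. Each clustering comes with an integer $d\le\bar d$ such that its clusters have diameter at most $d$ and are more than $gd$ apart. The work is $m(k\bar d)^{O(1)}$ and the depth is $(k\bar d)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $r_j=(10g)^jr$. For each $0\le j<1/\theta$ and each power of two $p\in[\frac1{4n},\frac12]$, repeat the following $\Theta(k\log N)$ times. Sample each vertex with probability $p$. Keep the sampled vertices that have no other sampled vertex within distance $r_{j+1}-r_j$. Output the balls of radius $2r_j$ around them, with $d=4r_j$. These balls are more than $r_{j+1}-5r_j\ge gd$ apart. They are found by $r_{j+1}$ rounds of Bellman--Ford in which each vertex stores its two nearest sampled vertices.

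Fix $v$. Since $k^{1/\theta}\ge n$, some $j<1/\theta$ has $b:=|\ball(v,r_{j+1})|\le k|\ball(v,r_j)|$. Take $p\in[\frac1{4b},\frac1{2b}]$. With probability at least $\frac bkp(1-p)^b\ge\frac1{8k}$, exactly one vertex of $\ball(v,r_{j+1})$ is sampled and it lies in $\ball(v,r_j)$. That vertex is kept, and its cluster contains $\ball(v,r)$.
\end{proof}

\subsection{Router Demands}

As in \cite{HHT24}, we test a cluster by asking for the edges of a router on it. We use a generalized de Bruijn graph \cite{II81}. Let $\Pi_S(u,v)=A(u)A(v)/A(S)$ for $u,v\in S$, with $\Pi_S=0$ if $A(S)=0$.

\begin{lemma}\label{lem:router}
For $S\subseteq V$ one can compute, in work $\tilde O(k|S|)$ and polylogarithmic depth, an $A_S$-respecting demand $D_S$ on $O(k|S|)$ pairs whose values are multiples of $1/k$. The graph with an edge of capacity $D_S(u,v)$ for each pair $(u,v)$ routes $\Pi_S$ with $1/\theta$ steps and congestion $2/\theta$. It is also a $(2/\theta)$-step $(4/\theta)$-router for $A_S$.
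\end{lemma}
\begin{proof}
Assume $a:=A(S)>0$, and let each $u\in S$ own an interval of $A(u)$ elements of $\{0,\dots,a-1\}$. For $0\le x<a$ and $0\le j<k$, put demand $1/k$ from the owner of $x$ to the owner of $kx+j\bmod a$. Each element sends and receives one unit. As $kx+j$ runs from $0$ to $ka-1$, the pair of owners changes $O(k|S|)$ times, so prefix sums and sorting compute $D_S$.

Start one unit at every element and take $1/\theta$ steps $x\mapsto kx+j\bmod a$ with uniformly random $j$. Each step loads every edge to exactly its capacity. The walk from $x$ ends at $k^{1/\theta}x+y\bmod a$, where $y$ is uniform on $k^{1/\theta}\ge a$ consecutive integers. So it reaches each element with probability at least $\frac1{2a}$, and twice this flow dominates $\Pi_S$. Finally, route any $A_S$-respecting demand through a random intermediate vertex drawn from $A_S/a$ \cite{VB81}. Both legs are dominated by $\Pi_S$.
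\end{proof}

For a clustering $\mathcal S$, let $D_{\mathcal S}=\sum_{S\in\mathcal S}D_S$. This demand is $A$-respecting, has $O(kn)$ pairs, and is a valid input to Theorem \ref{thm:cutmatch}.

\section{Cut Sequences Separate Little Demand}

This section proves our only structural fact.

\begin{lemma}\label{lem:sequence}
Let $G_0,\dots,G_\tau$ be graphs, each obtained from the previous one by a length increase, with distances $d_0,\dots,d_\tau$. Let $d\ge1$ and $\sigma\ge1/\theta$. Suppose that:
\begin{itemize}
\item $D_1,\dots,D_\tau$ are $A$-respecting demands, and each pair $(u,v)$ of $D_t$ has $d_{t-1}(u,v)\le d$ and $d_t(u,v)>4\sigma d$;
\item $B\subseteq V$, and all $u,v\notin B$ with $d_0(u,v)\le2d$ have $d_\tau(u,v)\le2\sigma d$.
\end{itemize}
Then $\sum_t|D_t|\le k^2A(B)$.
\end{lemma}
\begin{proof}
The two assumptions imply that every pair of every $D_t$ has an endpoint in $B$.

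\emph{One endpoint in $B$.} Suppose $u\in B$ is paired with $v\notin B$ in $D_t$, and with $v'\notin B$ in a later demand. Then $d_0(v,v')\le2d$ and $d_t(u,v')\le d$. Hence $d_t(u,v)\le d+2\sigma d$, a contradiction. So each $u\in B$ has such pairs in at most one demand, and they contribute at most $2A(B)$ in total.

\emph{Both endpoints in $B$.} Define
\[
\Phi_t(u)=\sum_{x\in V}k^{-d_t(u,x)/d}\in[1,n],\qquad \gamma_t(u)=\ln\frac{\Phi_{t-1}(u)}{\Phi_t(u)}\ge0.
\]
Then $\sum_t\gamma_t(u)\le\ln n$. Let $u,v$ be paired in $D_t$, with $\Phi_{t-1}(u)\ge\Phi_{t-1}(v)$, and fix $x$. At time $t-1$, the terms of $x$ in $\Phi(u)$ and $\Phi(v)$ are within a factor $k$ of each other. At time $t$, one of $u,v$ is more than $2\sigma d$ from $x$, so one of these terms is at most $k^{-2\sigma}\le\frac1{2kn}$. Summing over $x$, the sum $\Phi(u)+\Phi(v)$ falls by at least
\[
\frac{\Phi_{t-1}(u)}k-\frac1{2k}\ge\frac{\Phi_{t-1}(u)}{2k}.
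\]
Since $\ln(a/b)\ge(a-b)/a$, we get $\gamma_t(u)+\gamma_t(v)\ge\frac1{2k}$. These pairs therefore contribute at most $2k\sum_t\sum_{u\in B}2A(u)\gamma_t(u)\le4kA(B)\ln n$. Finally, $2+4k\ln n\le k^2$ by \eqref{eq:k}.
\end{proof}

\section{Algorithm: Cutmatches from Single-Commodity Flows}

We now prove Theorem \ref{thm:cutmatch}, by means of a game that either finds a cut or routes a quarter of a demand $D$. Let $\Omega=\supp D$ and $\pi=D/|D|$. A pair $x\in\Omega$ has source $x^+$ and sink $x^-$.

\subsection{The Matching Player}

\begin{lemma}\label{lem:match}
Given a demand $D_i\le D$, one call to Theorem \ref{thm:flow} yields one of the following.
\begin{itemize}
\item \textbf{Match:} A flow $F_i$ of length at most $R$, congestion at most $8k^7R/\lambda$ and value at least $|D_i|-k^{-7}|D|$. Each path has a label $(x,y)\in\Omega^2$ and runs from $x^+$ to $y^-$. The matrix $F_i(x,y)$ of total weights has row and column sums at most $D_i$.
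\item \textbf{Cut:} A length increase $\Delta$ with $\cost(\Delta)\le\lambda|D|$ such that the pairs at distance more than $R$ in $G+\Delta$ carry at least $k^{-8}|D|$ of $D$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta=k^{-7}$ and $\rho=4R/(\eta\lambda)$. Replace each edge $e$ by two opposite arcs of capacity $\rho U_e$. For each $x\in\Omega$, add a new source with an arc to $x^+$ and a new sink with an arc from $x^-$, both of length $1$ and capacity $D_i(x)$. Apply Theorem \ref{thm:flow} with length $R+2$ and accuracy $\eta/3$. If the flow has value at least $|D_i|-\eta|D|$, return it.

Otherwise the dual value is less than $|D_i|-\eta|D|/2$. Let $g(x)\le1$ be one minus the weights of the two new arcs of $x$. Then $\sum_xD_i(x)g(x)>\eta|D|/2$. So the pairs with $g(x)\ge\eta/4$ carry at least $\eta|D|/4\ge k^{-8}|D|$ of $D_i$.

Let $w_e$ be the total weight of the two arcs of $e$, and set $\Delta_e=\lfloor4Rw_e/\eta\rfloor$. For such a pair, every path from $x^+$ to $x^-$ of length at most $R$ has weight at least $\eta/4$. Since $\ell_e+\Delta_e>4Rw_e/\eta$, its new length exceeds $R$. Lastly, $\cost(\Delta)\le\lambda\sum_e\rho U_ew_e\le\lambda|D|$.
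\end{proof}

\subsection{The Cut Player}

Let $P$ be a stochastic matrix on $\Omega$. Write $p_x$ and $q_x$ for row $x$ of $P$ and of $P^2$. Let $\Lambda=\lceil\log(2k^2|\Omega|)\rceil$. A \emph{heavy-tailed vector} $\xi\in\mathbb R^\Omega$ has independent entries, each equal to $2^j$ with probability $2^{-j}$ for $j=1,\dots,\Lambda$, and to $0$ otherwise. The cut player draws $k^4$ independent heavy-tailed vectors $\xi_i$ and gives each $x$ two lists:
\[
L(x)=\{i:\langle p_x,\xi_i\rangle\ge k^2\},\qquad L'(x)=\{i:\langle q_x,\xi_i\rangle\ge k\}.
\]
To describe these lists, define
\[
\ov(p,q)=\sum_w\min(p(w),q(w)),\qquad \delta(y,z)=p_y\big(\{w:q_z(w)<2p_y(w)/k\}\big).
\]
The next lemma says that $L'(z)$ contains most of $L(y)$ when $q_z$ roughly dominates $p_y$, and little of $L(x)$ when $q_z$ and $p_x$ barely overlap.

\begin{lemma}\label{lem:lists}
Let $c_0=10^4$. With high probability, for all $x,y,z\in\Omega$ we have $L(x)\ne\emptyset$ and
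\begin{align}
|L(y)\setminus L'(z)|\,/\,|L(y)|&\le c_0\big(\delta(y,z)+1/k\big),\label{eq:miss}\\
|L(x)\cap L'(z)|\,/\,|L(x)|&\le c_0\big(k\ov(p_x,q_z)+1/k\big).\label{eq:hit}
\end{align}
\end{lemma}
\begin{proof}
We first show that for a vector $a\ge0$ with $\alpha=\|a\|_1\le1$, and for $t\ge k/2$,
\begin{equation}\label{eq:tail}
\Pr[\langle a,\xi\rangle\ge t]\le10\alpha/t.
\end{equation}
Some term $a(w)\xi(w)$ is at least $t$ with probability at most $2\alpha/t$. The sum of the terms below $t$ has mean at most $\Lambda\le t/2$ and variance at most $2\alpha t$. By Chebyshev's inequality it reaches $t$ with probability at most $8\alpha/t$. This proves \eqref{eq:tail}. Now fix $i$.

\emph{Lists are long.} The coordinates with $p_x(w)\ge\frac1{2|\Omega|}$ have total mass at least $\frac12$. Each independently has $p_x(w)\xi_i(w)\ge k^2$ with probability at least $p_x(w)/(2k^2)$. Hence $\Pr[i\in L(x)]\ge1-e^{-1/(4k^2)}\ge\frac1{5k^2}$.

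\emph{Misses.} If $i\notin L'(z)$, the coordinates with $q_z(w)\ge2p_y(w)/k$ contribute less than $k^2/2$ to $\langle p_y,\xi_i\rangle$. The others have $p_y$-mass $\delta(y,z)$. By \eqref{eq:tail}, $\Pr[i\in L(y)\setminus L'(z)]\le20\delta(y,z)/k^2$.

\emph{Hits.} Let $a=\min(p_x,q_z)$. If $i\in L(x)\cap L'(z)$, then either $\langle a,\xi_i\rangle\ge k/2$, or both $\langle p_x-a,\xi_i\rangle\ge k^2/2$ and $\langle q_z-a,\xi_i\rangle\ge k/2$. The last two events are independent, because the two vectors have disjoint supports. By \eqref{eq:tail}, $\Pr[i\in L(x)\cap L'(z)]\le20\ov(p_x,q_z)/k+400/k^3$.

By Chernoff bounds, except with probability $O(|\Omega|^2)e^{-\Omega(k)}$, every $|L(x)|$ is at least $k^2/10$ and every numerator in \eqref{eq:miss} and \eqref{eq:hit} is at most twice its mean plus $k$. Dividing gives the lemma.
\end{proof}

\subsection{The Game}

For a matrix $M$ on $\Omega$, let $M^*(y,x)=\pi(x)M(x,y)/\pi(y)$ be its time reversal. Start with $P$ equal to the identity and repeat the following round.
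\begin{enumerate}
\item \textbf{Split the Demand:} Draw fresh lists $L,L'$ for $P$. For $1\le i\le k^4$, let $D_i(x)=D(x)/|L(x)|$ if $i\in L(x)$, and $D_i(x)=0$ otherwise.
\item \textbf{Match:} Apply Lemma \ref{lem:match} to every $D_i$. If some call gives a cut, stop and return it. Otherwise add to each $F_i$ the normalized outer product of its row and column deficits. This gives a matrix $\hat F_i$ with row and column sums exactly $D_i$; we call the added mass \emph{fake}. Let
\[
M(x,y)=\textstyle\sum_i\hat F_i(x,y)/D(x),\qquad Q=MP^3.
\]
\item \textbf{Test:} Call $x$ \emph{linked} if
\[
\score(x):=\sum_z(MP)(x,z)\,\frac{|L(x)\cap L'(z)|}{|L(x)|}\ \ge\ \frac{2c_0}k.
\]
If the linked pairs have $\pi$-measure at least $\frac12$, stop.
\item \textbf{Update:} Replace $P$ by $Q^*Q$.
\end{enumerate}
The matrices $M,P,Q$ are stochastic and preserve $\pi$, and $P^*=P$. Think of $M$ and $Q$ as walks from sources to sinks, and of $P$ as a walk from sinks to sinks.

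Our potential is the mutual information $\I(P)=I(X;Y)$, where $X\sim\pi$ and $Y\sim P(X,\cdot)$. It lies in $[0,\log|\Omega|]$. By data processing, $\I(P_1P_2)\le\min(\I(P_1),\I(P_2))$ for stochastic matrices that preserve $\pi$. Data processing to the indicator of an event $\mathcal E$ also gives
\begin{equation}\label{eq:kl}
\KL(\mu\|\nu)\ge\mu(\mathcal E)\log\frac1{\nu(\mathcal E)}-1.
\end{equation}

\begin{lemma}\label{lem:progress}
Every update satisfies $\I(Q^*Q)\le\I(P)-\frac{\log k}{10c_0}$.
\end{lemma}
\begin{proof}
Since $\I(Q^*Q)\le\I(Q)\le\min(\I(P^2),\I(MP))$, it suffices to bound one of the last two quantities. Fix the lists and the flows. Draw $(J,X,Y)=(i,x,y)$ with probability $\hat F_i(x,y)/|D|$, and then draw $Z$ and $W$ independently from $p_Y$. Both $X$ and $Y$ have law $\pi$. Given $X$, the commodity $J$ is uniform on $L(X)$. Given $(Y,Z)$, it is uniform on $L(Y)$.

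\emph{Case 1: $\E\,\delta(Y,Z)\ge\frac1{8c_0}$.} As $P^*=P$, the sequence $Z,Y,W$ is a stationary $P$-walk. The set defining $\delta(y,z)$ has $q_z$-mass at most $2/k$. So \eqref{eq:kl} gives
\[
\I(P)-\I(P^2)=\E\log\frac{p_Y(W)}{q_Z(W)}=\E\,\KL(p_Y\|q_Z)\ge\frac{\log(k/2)}{8c_0}-1.
\]

\emph{Case 2: $\E\,\delta(Y,Z)<\frac1{8c_0}$.} By \eqref{eq:miss}, $\Pr[J\notin L'(Z)]\le\frac18+\frac{c_0}k\le\frac14$. The test failed, so with probability at least $\frac14$ we have $J\in L'(Z)$ and $X$ is not linked. Given $X=x$, independent copies of $J$ and $Z$ would satisfy $J\in L'(Z)$ with probability exactly $\score(x)$. Apply \eqref{eq:kl} to the conditional law of $(J,Z)$ and the product of its marginals, and average over $x$:
\[
I(J;Z\mid X)\ge\frac14\log\frac k{2c_0}-1.
\]
Since $Z$ depends on $(X,J)$ only through $Y$,
\[
\I(MP)=I(X;Z)=I(X,J;Z)-I(J;Z\mid X)\le\I(P)-I(J;Z\mid X).
\]
In both cases the drop is at least $\frac{\log k}{10c_0}$ by \eqref{eq:k}.
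\end{proof}

As $|\Omega|\le N^2$, the game lasts at most $1+20c_0/\theta$ rounds. We store $P$ and $Q$ as products of the matrices $M$ and $M^*$ of the rounds so far. If $P$ has $t$ factors, then $Q$ has $3t+1$ and the next $P$ has $6t+2$. So in round $j$ the two together have at most $6^j\le\Gamma$ factors.

\begin{lemma}\label{lem:route}
Suppose the game stops at the test, and let $F$ be the sum of all flows computed in it. Then we can identify pairs of $\pi$-measure at least $\frac14$ whose demand is routable in $H(F)$ with $\Gamma$ steps and congestion $k^3$.
\end{lemma}
\begin{proof}
Row $x$ of $Q$ is $Q_x=\sum_z(MP)(x,z)q_z$. For linked $x$, concavity of $\ov$ and \eqref{eq:hit} give
\[
\ov(p_x,Q_x)\ge\sum_z(MP)(x,z)\ov(p_x,q_z)\ge k^{-2}.
\]
Obtain $P^\circ,Q^\circ$ from $P,Q$ by deleting the fake mass in every factor. Let $f(x)$ be the total mass that row $x$ loses in the two matrices. Each step of a stationary walk is fake with probability at most $k^4\cdot k^{-7}$, so $\E_\pi f\le\Gamma k^{-3}\le\frac1{8k^2}$. Select the linked pairs with $f(x)\le\frac1{2k^2}$. By Markov's inequality they have measure at least $\frac14$, and each has $\ov(P^\circ_x,Q^\circ_x)\ge\frac1{2k^2}$.

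A non-fake $M$-step from $x$ to $y$ crosses an edge of $H(F)$ from $x^+$ to $y^-$, and an $M^*$-step crosses such an edge backwards. The two kinds of factor alternate in our products. Hence $Q^\circ(x,w)$ is the mass of a family of walks in $H(F)$ from $x^+$ to $w^-$, and $P^\circ(x,w)$ is the mass of a family from $x^-$ to $w^-$. Weight the walks of each $x$ by $D(x)$. By stationarity, each factor then loads each edge to at most its capacity.

For each selected $x$ and each $w$, thin both families to weight $D(x)\min(P^\circ(x,w),Q^\circ(x,w))$ and join them at $w^-$. This sends at least $D(x)/(2k^2)$ from $x^+$ to $x^-$, with $\Gamma$ steps and total congestion $\Gamma$. Scaling up gives congestion at most $2k^2\Gamma\le k^3$.
\end{proof}

\subsection{Proving the Cutmatch Theorem}

\cutmatchThm*
\begin{proof}
Start with $D''=D$ and play the game on $D''$. If it returns a cut, output that cut as $\Delta$. Otherwise move the pairs of Lemma \ref{lem:route} from $D''$ to $D'$, add $k^3$ times the flows of the game to $F$, and play again. If $D''$ becomes empty, output $\Delta=0$. There are $O(\log(Nk))$ games, each with $O(1/\theta)$ rounds of $k^4$ flows. So $F$ has congestion
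\[
O(\log(Nk)/\theta)\cdot k^4\cdot k^3\cdot8k^7R/\lambda\le k^{15}R/\lambda.
\]

Each $M$ is the sum of $k^4$ matrices of rank at most one and a matrix with $(m+|\Omega|)(kR)^{O(1)}$ non-zero entries. Apart from the flows, a round needs only $O(k^4\Gamma)$ products of such matrices with vectors. Indeed, the lists are read from $P\xi_i$ and $P^2\xi_i$. The scores come from applying $MP$ to the indicator vectors of the sets $\{z:i\in L'(z)\}$. The losses $f$ come from applying $P^\circ$ and $Q^\circ$ to the all-ones vector. The work and depth bounds follow.
\end{proof}

\section{Algorithm: Stable Graphs from Cutmatches}

We next describe one epoch. It improves the following invariant.

\begin{definition}[Stability]
$G$ is \emph{$(\beta,\lambda,\bar h,\sigma)$-stable} if for every length increase $\Delta$ there is a set $B\subseteq V$ with $A(B)\le\beta+\cost(\Delta)/\lambda$ such that
\[
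d_{G+\Delta}(u,v)\le\sigma\,d_G(u,v)\quad\text{for all $u,v\notin B$ with $d_G(u,v)\le\bar h$.}
\]
\end{definition}
\noindent The set $B$ is used only in the analysis.

\begin{lemma}\label{lem:epoch}
Let $G$ be $(\beta,\lambda,\bar h,\sigma)$-stable, with $\beta>0$ and $\sigma\ge1/\theta$ an integer. With high probability one can compute $\Delta$ with $\cost(\Delta)\le\lambda\beta$ such that $G+\Delta$ is
\[
\left(\frac\beta{N^\eps},\ \frac\lambda{k^{30}},\ \frac{\bar h}{4\Gamma},\ \Gamma^3\sigma\right)\text{-stable.}
\]
The work is $mN^\eps(k\sigma\bar h)^{O(1)}$ and the depth is $N^\eps(k\sigma\bar h)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\lambda'=\lambda/(2k^{11})$ and $\beta'=\beta/(k^3N^\eps)$. A \emph{scale} is a power of two $r\ge1$ with $2\Gamma r\le\bar h$. Repeat the following in the current graph.
\begin{enumerate}
\item \textbf{Cover:} For each scale $r$, compute the cover of Lemma \ref{lem:cover} with $g=1$. Its clusters have diameter at most $\Gamma r$.
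\item \textbf{Route:} For each clustering $\mathcal S$ of each scale $r$, apply Theorem \ref{thm:cutmatch} to $D_{\mathcal S}$ with $R=4\sigma\Gamma r$ and price $\lambda'$.
\item \textbf{Cut:} If some call has $|D''|>\beta'$, apply the length increase of one such call. Otherwise stop.
\end{enumerate}

\textbf{Cost and Runtime Analysis.} At any point, let $\Delta$ be the sum of the increases applied so far, and let $\Sigma$ be the sum of their values $|D''|$. Then $\cost(\Delta)\le\lambda'\Sigma$. Take the set $B$ that the stability of $G$ provides for $\Delta$. For each scale $r$, apply Lemma \ref{lem:sequence} with $d=\Gamma r$. Here $D_t$ is the demand separated by the $t$-th cut if that cut has scale $r$, and is zero otherwise. Summing over scales,
\[
k^{-8}\Sigma\le k^3A(B)\le k^3\beta+\tfrac12k^{-8}\Sigma.
\]
So $\Sigma\le2k^{11}\beta$ and $\cost(\Delta)\le\lambda\beta$. At most $\Sigma/\beta'\le2k^{14}N^\eps$ cuts are applied, which gives the work and depth.

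\textbf{Stability Analysis.} Let $G'$ be the final graph and let $\Delta'$ be any length increase. Fix a clustering $\mathcal S$ of scale $r$ from the last iteration. Its demand $D'$ is routable in $G'$ with length $\Gamma R$ and congestion $k^{15}R/\lambda'$. Call a pair \emph{long} if its distance in $G'+\Delta'$ exceeds $2\Gamma R$. Every flow path of a long pair gains more than $R$ in length. The total gain, weighted by flow, is at most the congestion times $\cost(\Delta')$. Since $|D''|\le\beta'$, the long pairs carry at most
\[
b:=\beta'+k^{15}\cost(\Delta')/\lambda'
\]
of $D_{\mathcal S}$.

Call a pair \emph{very long} if its distance in $G'+\Delta'$ exceeds $2\Gamma R/\theta$. In the routing of $\Pi_S$ from Lemma \ref{lem:router}, every path of a very long pair uses a long pair of $D_S$. So the very long pairs carry at most $2b/\theta$ of $\sum_{S\in\mathcal S}\Pi_S$. Call $u\in S$ \emph{bad} if the vertices of $S$ that form a very long pair with $u$ have weight at least $A(S)/2$. The bad vertices of $\mathcal S$ then have weight at most $4b/\theta$. Let $B'$ consist of the bad vertices of all clusterings of all scales. By \eqref{eq:k},
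\[
A(B')\le k^3b\le\beta/N^\eps+k^{30}\cost(\Delta')/\lambda.
\]

Now let $u,v\notin B'$ be distinct, with $d_{G'}(u,v)\le\bar h/(4\Gamma)$. They share a cluster $S$ at a scale $r<2d_{G'}(u,v)$. In $G'+\Delta'$, each is within distance $2\Gamma R/\theta$ of more than half of the weight of $S$. So some vertex is that close to both, and
\[
d_{G'+\Delta'}(u,v)\le4\Gamma R/\theta=16\Gamma^2\sigma r/\theta\le\Gamma^3\sigma\,d_{G'}(u,v).\qedhere
\]
\end{proof}

\section{Algorithm: Witnessed Decompositions from Stable Graphs}\label{sec:final}

It remains to run the epochs and extract a witness. Only this last step needs well-separated clusters, so the large diameter that separation requires is paid once.

\mainThm*
\begin{proof}
Set
\[
T=\lceil2/\eps\rceil,\quad\sigma=\Gamma^{3T}/\theta,\quad s_0=2\Gamma/\theta,\quad s_1=\sigma(10\sigma)^{1/\theta},\quad\bar h=2h(10\sigma)^{1/\theta},\quad\lambda=k^{30}\phi hs_1.
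\]

\textbf{Step 1: Run the Epochs.} Taking $B=V$ shows that $G$ is $(|A|,\,k^{30T}\lambda,\,(4\Gamma)^T\bar h,\,1/\theta)$-stable. Apply Lemma \ref{lem:epoch} $T$ times, and let $\Delta^*$ be the total increase. Since $|A|/N^{\eps T}\le\frac12$, the graph $G^*=G+\Delta^*$ is $(\frac12,\lambda,\bar h,\sigma)$-stable. The cost bounds of the epochs decrease geometrically, so $\cost(\Delta^*)\le2k^{30T}\lambda|A|$.

\textbf{Step 2: Build the Witness.} For each power of two $r\le2h$, compute the cover of $G^*$ from Lemma \ref{lem:cover} with $g=\sigma$. For each clustering $\mathcal S$, with its diameter bound $d\le\bar h$, apply Theorem \ref{thm:cutmatch} in $G^*$ to $D_{\mathcal S}$, with $R=\sigma d\le s_1r$ and price $\lambda/k^9$.

We claim that $D''=0$. Otherwise, let $\Delta$ be the returned increase and take the set $B$ that the stability of $G^*$ provides for it. Every separated pair has an endpoint in $B$, so $2A(B)\ge k^{-8}|D''|>0$. As $A$ is integral, $A(B)\ge1$. Then $A(B)\le\frac12+\cost(\Delta)/\lambda$ implies $A(B)\le2\cost(\Delta)/\lambda\le2k^{-9}|D''|$. This is impossible for $k>4$.

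So all of $D_{\mathcal S}$ is routable in $H(F)$ with $\Gamma$ steps and congestion $1$. Distinct clusters are more than $R$ apart, so $H(F)$ splits into graphs $H_S$ on the clusters $S$, and $H_S$ routes $D_S$. By Lemma \ref{lem:router}, $H_S$ is an $s_0$-step $\kappa_0$-router for $A_S$ with $\kappa_0=4/\theta$. The paths of $F$ and their reversals embed these routers with length at most $s_1r$. Each clustering contributes congestion at most $4k^{24}hs_1/\lambda$. By \eqref{eq:k}, the total $\kappa_1$ over all clusterings and all $r$ satisfies
\[
2\kappa_0\kappa_1\le k^{27}hs_1/\lambda\le1/\phi.
\]

\textbf{Step 3: Output the Cut.} Let
\[
s=4s_0s_1\lceil k/N^\theta\rceil^{30(T+1)},\qquad C(e)=\frac{\min(\Delta^*_e,hs)}{hs}.
\]
Then $s=2^{O(T/\theta^2)}=\exp(O(1/\eps^5))$, and $C$ is an $hs$-length moving cut. Since $T+1\le4/\eps$ and $\theta\le\eps^2/(120c_{\max})$,
\[
|C|\le\frac{\cost(\Delta^*)}{hs}\le N^{30\theta(T+1)}\phi|A|\le n^\eps\phi|A|.
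\]
No edge is longer in $G-C$ than in $G^*$, and the two graphs differ only on edges that are longer than $2h$ in both. So they have the same balls of radius at most $2h$, and Step 2 gives a witness for $G-C$.

\textbf{Correctness Analysis.} Let $1\le h'\le h$; smaller $h'$ are trivial. Let $D$ be an $A$-respecting $h'$-length demand in $G-C$, and take a power of two $r\in[h',2h')$. Assign each pair of $D$ to a cluster of the radius-$r$ cover that contains it, and route it in the embedded router of that cluster. This routes $D$ with length at most $s_0s_1r\le h's/2$ and congestion at most $\frac1{2\phi}$.

Suppose an $h's$-length moving cut $C'$ moves pairs of total demand $X$ to distance more than $h's$. Each flow path of these pairs has $C'$-weight more than $\frac12$. Hence $X/2\le|C'|/(2\phi)$, that is, $X\le|C'|/\phi$. So $A$ is $(\le h,s)$-length $\phi$-expanding in $G-C$.

\textbf{Runtime Analysis.} Every length bound above is at most $h\cdot2^{O(1/\eps^5)}$. By Lemmas \ref{lem:cover} and \ref{lem:epoch} and Theorem \ref{thm:cutmatch}, the depth is $N^\eps k^{O(1)}2^{O(1/\eps^5)}\poly(h)$, and the work is $m$ times this. Since $\eps^{-5}\le\eps\log N$, the depth is $n^{O(\eps)}\poly(h)$, as required.
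\end{proof}

\end{document}
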